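\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\sK}{\mathsf K}
\numberwithin{equation}{section}

\title[Symmetry breaking: a short proof]{A short proof of symmetry breaking\\ for Poincar\'e--Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Delay's theorem that $\R^2\times S^3\times S^2\times S^2$ carries Poincar\'e--Einstein metrics
to which some Killing fields of the conformal infinity do not extend. The metrics bifurcate from anti-de Sitter black
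holes, and the main task is to determine the kernel of the linearised Einstein operator. We exclude all its vector and
scalar modes at once, by a pointwise curvature estimate and a Hardy inequality, with no master equation. The spectral
gap needed for the B\"ohm metrics of the horizon is derived directly from the Einstein equations, with no limit space.
The bifurcation is then a case of the Crandall--Rabinowitz theorem, and the non-extension follows from the uniqueness
of the Bianchi gauge.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A conformally compact metric $g$ on $M^{n+1}$ is called Poincar\'e--Einstein if $\Ric(g)=-ng$. Does such a metric inherit
the continuous symmetries of its conformal infinity? It does when it is non-degenerate, that is, when $\Delta_L+2n$ is
injective on $L^2$ \cite[Prop.~A.1]{ACD}. Delay \cite{De} has recently shown that in general it does not, even if
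$\pi_1(M,\partial M)=0$. In this paper we prove his theorem by a shorter and more elementary route.

We first describe his setting, in which $n=8$. To a compact manifold $(B^7,g_B)$ with $\Ric_B=6g_B$ and a radius $r_h>0$
one associates the black hole
\begin{equation}\label{bh}
g_{r_h}=f\,d\tau^2+\frac{dr^2}f+r^2g_B,\qquad f=1+r^2-\frac{r_h^6(1+r_h^2)}{r^6},\qquad r\ge r_h .
\end{equation}
If $\tau$ has period $\tau_0=4\pi/f'(r_h)$, this is a smooth Poincar\'e--Einstein metric on $M=\R^2\times B$, whose conformal
infinity is $[d\tau^2\oplus g_B]$. The horizon will be $B=B_1\times S^2$, $g_B=g_{B_1}\oplus g_{S^2}$, where $g_{S^2}$ is round and
$g_{B_1}$ is one of B\"ohm's Einstein metrics on $B_1=S^3\times S^2$, both with Einstein constant $6$. These metrics
\cite[Th.~3.4, \S6]{Bo} form a sequence
$$
g_i=dt^2+a_i(t)^2g^{S^2}\oplus b_i(t)^2g^{S^2},\qquad 0\le t\le T_i ,
$$
$g^{S^2}$ being the metric of the unit sphere. They are invariant under $G_1=SO(3)\times SO(3)$ and under the reflection
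$\rho:t\mapsto T_i-t$, and they satisfy
\begin{equation}\label{bohm}
a_i(0)=0,\qquad \dot a_i(0)=1,\qquad \dot b_i(0)=0,\qquad 0<\epsilon_i:=b_i(0)\to0 .
\end{equation}
We shall use nothing else about them. Write $\hat G_1=G_1\times\langle\rho\rangle$. On the last factor $S^2$, let $K$ be the group
of rotations around the $z$-axis and $\sigma$ the half-turn around the $x$-axis. Finally, let $O(2)_\tau$ act on $\R^2$ by
$\tau\mapsto\pm\tau+\mathrm{const}$, and set $H=K\times\hat G_1\times O(2)_\tau$.

\begin{theorem}[Delay {\cite[Th.~1.1]{De}}]\label{thm:main}
Let $g_{B_1}=g_i$ with $i$ sufficiently large. There exist a radius $r_->0$, at which a tensor mode of \eqref{bh} lies in the
$L^2$ kernel of $\Delta_L+2n$, and smooth Poincar\'e--Einstein metrics $g_v$ on $M=\R^2\times S^3\times S^2\times S^2$, for all small
$v\neq0$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
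\item Each $g_v$ is smoothly conformally compact, with conformal infinity $[d\tau^2\oplus g_{B_1}\oplus g_{S^2}]$. As $v\to0$,
$g_v$ tends to $g_{r_-}$ and the period of $\tau$ tends to that of $g_{r_-}$.
\item The group $H$ preserves $g_v$, and $\sigma$ does not.
\item A Killing field of the last factor $S^2$ extends to a Killing field of $g_v$ only if it belongs to the Lie algebra of $K$.
\end{enumerate}
\end{theorem}

The radius $r_-$, defined in section \ref{sec:radial}, is the same as in \cite{De}, and so is the meaning of an extension: a
Killing field of $g_v$, smooth up to $\partial M$, with the prescribed boundary value. Since $\pi_1(M,\partial M)=0$, the theorem
contradicts the extension statement of \cite{An} for asymptotically hyperbolic metrics; see \cite[\S9]{De}.

The only earlier proof known to us is that of \cite{De}. We keep its construction: the horizon, the group $H$, the unstable
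mode $Yh_1$ below, and the comparison with the planar black brane. Behind it lies the observation of Gibbons and Hartnoll
\cite{GH} that very negative eigenvalues of the horizon destabilise a black hole. We replace the analysis, and no result of
\cite{De} is assumed.

\medskip\noindent\emph{Strategy of the proof.}
\begin{enumerate}[label=\arabic*.]
\item \emph{The horizon} (sections \ref{sec:bohm} and \ref{sec:horizon}). The first invariant eigenvalue of $g_i$ is very negative
and far from the second (theorem \ref{thm:bohm}). Its eigentensor $h_1$, multiplied by the height function $Y$ of $S^2$, is a
$\sigma$-odd eigentensor of $B$.
\item \emph{The radius} (section \ref{sec:radial}). The zero modes of tensor type are governed by a Sturm--Liouville problem
whose quadratic form is affine in $r_h^2$. This determines $r_-$.
\item \emph{The kernel} (sections \ref{sec:scalar} and \ref{sec:kernel}). There are no other zero modes (theorem
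\ref{thm:scalar}). The $H$-invariant kernel at $r_-$ is thus a line, and the crossing is transversal.
\item \emph{Bifurcation and non-extension} (section \ref{sec:bif}). The Crandall--Rabinowitz theorem gives $g_v$. In Bianchi
gauge, the only possible Killing extension of a rotation of $S^2$ is that rotation itself.
\end{enumerate}

Most of the simplification lies in the proofs of the next two statements.

\begin{theorem}\label{thm:bohm}
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues, with multiplicity, of the Lichnerowicz Laplacian of $g_i$ on
$\hat G_1$-invariant symmetric $2$-tensors. There is $c>0$ such that, for all large $i$,
$$
\lambda_1\le-c\,\epsilon_i^{-2},\qquad\lambda_2-\lambda_1\ge c\,\epsilon_i^{-2}.
$$
\end{theorem}

Negative modes of B\"ohm metrics go back to \cite{GHP}, and Verger \cite{Ve} proved that their number tends to infinity.
Angenent and Knopf \cite{AK} proved that the invariant unstable eigenvalues of B\"ohm's Ricci-flat metrics \cite{Bo2} are
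simple. In \cite{De}, a more precise form of theorem \ref{thm:bohm} is obtained from a blow-up to such a Ricci-flat metric,
its conical asymptotics, a spectral convergence argument and a count of solutions at a regular singular point. Our proof
uses the concavity of $\sqrt{a_ib_i}$ and Gronwall's lemma.

\begin{theorem}\label{thm:scalar}
Let $(B^7,g_B)$ be compact with $\Ric_B=6g_B$, and let $r_h\ge4$. Every element of the $L^2$ kernel of $\Delta_L+2n$ for
$g_{r_h}$ is a finite sum of kernel elements $r^2\psi\,\xi$, where $\psi$ is a function on $\R^2$ and $\xi$ is a transverse
traceless eigentensor of $\Delta_L^B$ with negative eigenvalue.
\end{theorem}

In \cite{De}, the vector and scalar modes are excluded one type at a time. This takes the master equations of Kodama and
Ishibashi \cite{KI}, their Riemannian theory \cite{CDK} transferred to an Einstein base, a linearised Birkhoff theorem
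\cite{Kl}, and the positivity of a large explicit polynomial. We argue by Bochner's method, in the tradition of \cite{Ko} and
\cite[Th.~A]{Lee}. Hardy inequalities were used for the stability of warped products over an interval by Kr\"oncke \cite{Kr}.
Here the useful fact is that a single Hardy inequality, with weight $r^{-15/2}$, absorbs the positive curvature of the
black hole near its horizon.

\section{Notation and conventions}\label{sec:notation}

\emph{Conventions.} The Laplacians $\Delta$ on functions and $\Delta_H$ on $1$-forms are non-negative. We write
$(\delta h)_j=-\nabla^ih_{ij}$, $\delta^*$ for the adjoint of $\delta$, $\beta=\delta+\frac12d\tr$, and
$(\mathring Rh)_{ij}=R_{ikjl}h^{kl}$, with $\mathring Rg=\Ric$. A tensor is TT if $\tr h=0$ and $\delta h=0$. If $\Ric=Eg$, then
$\Delta_L=\nabla^*\nabla+2E-2\mathring R$, and by \cite{Li}
\begin{equation}\label{comm}
\tr\Delta_L=\Delta\tr,\qquad\delta\Delta_L=\Delta_H\delta,\qquad\Delta_H=\nabla^*\nabla+E .
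\end{equation}
For the black holes we put $P=P_{r_h}:=\Delta_L+16=\nabla^*\nabla-2\mathring R$.

\begin{lemma}\label{lem:TT}
On a compact Einstein manifold with $E>0$, the eigentensors of $\Delta_L$ with negative eigenvalue are TT. If a smooth
symmetric $2$-tensor $s$ is $L^2$-orthogonal to all of them, then $\|\delta s\|^2\le\langle\Delta_Ls,s\rangle$.
\end{lemma}
\begin{proof}
Let $\Delta_Ls=\lambda s$ and $\omega=\delta s$. By \eqref{comm}, $\Delta\tr s=\lambda\tr s$ and $\Delta_H\omega=\lambda\omega$, so both vanish if
$\lambda<0$. If $\lambda\ge0$, then $\|\omega\|^2=\langle s,\nabla\omega\rangle\le\sqrt\lambda\,\|s\|\|\omega\|$, that is
$\|\delta s\|^2\le\lambda\|s\|^2$. The general case follows by expansion in eigentensors, since $\delta$ maps distinct
eigenspaces into orthogonal spaces.
\end{proof}

\emph{The black holes.} Let $D$ be the connection of $g_B$. We use orthonormal frames $e_\tau,e_r,e_1,\dots,e_7$ of
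$g_{r_h}$, where the $re_i$ form a frame of $B$ independent of $(\tau,r)$, and we put
$$
\chi=\sqrt f/r,\qquad \mathsf x=r_h^6(1+r_h^2)r^{-8},\qquad\text{so that}\qquad\chi^2=1+r^{-2}-\mathsf x .
$$
The frame is parallel along $e_r$, the $e_i$ are also parallel along $e_\tau$, and
\begin{equation}\label{conn}
\nabla_{e_i}e_j=D_{e_i}e_j-\chi\delta_{ij}e_r,\qquad\nabla_{e_i}e_r=\chi e_i,\qquad\nabla_{e_i}e_\tau=0 .
\end{equation}
In this frame the curvature tensor is $R_0+r^{-2}R^B$, where $R_0$ is diagonal on the coordinate planes, with sectional
curvatures
\begin{equation}\label{curv}
\sK_{\tau r}=-1+21\mathsf x,\qquad\sK_{\tau i}=\sK_{ri}=-1-3\mathsf x,\qquad\sK_{ij}=-\chi^2 .
\end{equation}

To let $r_h$ vary, we put $\varrho=r/r_h$ and use $\sqrt{\varrho^2-1}\,e^{2\pi\sqrt{-1}\,\tau/\tau_0}$ as the coordinate of $\R^2$.
The manifold $M$, the action of $H$ and the defining function $u=1/\varrho$ are then independent of $r_h$, and $u^2g_{r_h}$ is
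smooth on $\overline M$ jointly with $r_h$. We fix $\alpha\in(0,1)$ and denote by $C^{j,\alpha}_\zeta=u^\zeta C^{j,\alpha}$ the
weighted H\"older spaces of \cite{Lee}; they do not depend on $r_h$ either.

\emph{Quoted results.} Besides B\"ohm's existence theorem, we rely on three published theorems.
\begin{enumerate}[label=(\Alph*)]
\item\label{Lee} \cite[Th.~C, Prop.~D, E]{Lee}. For $0<\zeta<8$, the operator $P:C^{2,\alpha}_\zeta\to C^{0,\alpha}_\zeta$ is Fredholm
of index $0$, and its kernel is the $L^2$ kernel. For $-1<\zeta<9$, the same holds for $\nabla^*\nabla+8$ on $1$-forms, which
is therefore an isomorphism.
\item\label{CR} \cite[Th.~1.7]{CR}. Let $\mathcal X,\mathcal Y$ be Banach spaces, and $\mathcal E$ a $C^2$ map from a neighbourhood
of $(r_-,0)\in\R\times\mathcal X$ to $\mathcal Y$, with $\mathcal E(\cdot,0)=0$. Suppose that $D_k\mathcal E(r_-,0)$ has kernel
$\R k_0\neq0$, and that its range has codimension one and does not contain $\partial_{r}D_k\mathcal E(r_-,0)k_0$. Then $\mathcal E$
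vanishes along a continuous curve $(r(v),k(v))$ with $r(0)=r_-$ and $k(v)=vk_0+o(v)$.
\item\label{CDLS} \cite[Th.~A and the remark after it]{CDLS}. Consider a Poincar\'e--Einstein metric of dimension $9$ with a $C^2$
compactification and a smooth conformal infinity. If the obstruction tensor of the conformal infinity vanishes, the metric
becomes smoothly conformally compact after a $C^{1,1/2}$ change of collar coordinates fixing $\partial M$ pointwise. This
tensor vanishes whenever the conformal infinity has some smoothly conformally compact Einstein filling.
\end{enumerate}

\section{The B\"ohm metrics}\label{sec:bohm}

We prove theorem \ref{thm:bohm}. In this section we multiply $g_i$ by $\epsilon_i^{-2}$ and drop the index. Thus $b(0)=1$, and
the Einstein constant $E=6\epsilon_i^2\le1$ is as small as we wish. We must show that $\lambda_1\le-c$ and
$\lambda_2-\lambda_1\ge c$; here and below, $c$ and $C$ are positive constants independent of $i$. Thanks to $\rho$, we can work
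on $I=(0,T/2]$.

Put $\alpha_1=\dot a/a$, $\alpha_2=\dot b/b$, $\upsilon=\alpha_1-\alpha_2$ and $w=\sqrt{ab}$. The orbits have volume proportional to
$w^4$ and mean curvature $L=2\alpha_1+2\alpha_2=4\dot w/w$. Label the direction $\partial_t$ and the two spheres by $0,1,2$. The
curvature operator is diagonal, with eigenvalues
$$
\sK_{01}=-\frac{\ddot a}a,\quad\sK_{02}=-\frac{\ddot b}b,\quad\sK_{11}=\frac1{a^2}-\alpha_1^2,\quad
\sK_{22}=\frac1{b^2}-\alpha_2^2,\quad\sK_{12}=-\alpha_1\alpha_2,
$$
and the Einstein equations are
\begin{equation}\label{ein}
2\sK_{01}+2\sK_{02}=\sK_{01}+\sK_{11}+2\sK_{12}=\sK_{02}+\sK_{22}+2\sK_{12}=E .
\end{equation}
They imply
\begin{gather}
-4\ddot w/w=E+\upsilon^2,\label{concave}\\
12\dot w^2/w^2+3E=2a^{-2}+2b^{-2}+\upsilon^2,\label{constraint}\\
\tfrac d{dt}(w^4\alpha_2)=w^4(b^{-2}-E).\label{beq}
\end{gather}

Our first lemma bounds the geometry uniformly. Its part of order $t^{-2}$ is as in \cite[\S3]{De}.

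\begin{lemma}\label{lem:bounds}
On $I$, the function $w$ is concave and non-decreasing, and
$$
ct\le w\le C(1+t),\qquad|\alpha_2|\le C,\qquad|\mathrm{Rm}|\le C(1+t)^{-2}.
$$
\end{lemma}
\begin{proof}
Concavity is \eqref{concave}. Since $w(0)=0$ and $\dot w(T/2)=0$, it gives $0\le\dot w\le w/t$. By Myers' theorem,
$Et^2\le\pi^2$ on $I$. Hence \eqref{constraint} bounds $a^{-1}$, $b^{-1}$, $|\alpha_1|$ and $|\alpha_2|$ by $C/t$; in particular
$w\ge ct$.

Integrating \eqref{beq} and using the monotonicity of $w$, we get $\alpha_2\ge-Et$, whence $b\ge e^{-\pi^2/2}$. The same
integration now gives $|\alpha_2|\le Ct$. Therefore $E$, $\sK_{12}$ and $\sK_{22}$ are $O((1+t)^{-2})$, and by \eqref{ein} so are
$\sK_{02}$, $\sK_{01}$ and $\sK_{11}$. Finally, $|\ddot a|\le Ca$ and $|\ddot b|\le Cb$ give $w\le C$ for $t\le1$, and concavity
gives $w(t)\le t\,w(1)$ for $t\ge1$.
\end{proof}

\emph{Invariant tensors.} A $\hat G_1$-invariant tensor has the form
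$k=\phi_0dt^2+\phi_1a^2g^{S^2}\oplus\phi_2b^2g^{S^2}$, with $\rho$-even functions $\phi_j(t)$. Up to a common constant factor,
which we omit, $\|k\|^2=\int_I(\phi_0^2+2\phi_1^2+2\phi_2^2)w^4dt$, and the form $q(k)=\langle\Delta_Lk,k\rangle$ is
\begin{equation}\label{q}
\begin{aligned}
q(k)=\int_I\Big(&\dot\phi_0^2+2\dot\phi_1^2+2\dot\phi_2^2+8\sK_{12}(\phi_1-\phi_2)^2\\
&+4\sum_{j=1,2}(\alpha_j^2+\sK_{0j})(\phi_0-\phi_j)^2\Big)w^4dt .
\end{aligned}
\end{equation}
Indeed, apart from the $t$-derivatives, the components of $\nabla k$ are
$(\nabla_ek)(e,\partial_t)=\alpha_j(\phi_0-\phi_j)$, for unit vectors $e$ tangent to the $j$-th sphere; and for a diagonal tensor
$2E|k|^2-2\langle\mathring Rk,k\rangle=\sum_{\mu\ne\nu}\sK(e_\mu,e_\nu)(k_{\mu\mu}-k_{\nu\nu})^2$. The same components give
\begin{equation}\label{div}
\delta k=0\iff\dot\phi_0+2\alpha_1(\phi_0-\phi_1)+2\alpha_2(\phi_0-\phi_2)=0 .
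\end{equation}

We bound $\lambda_1$ with a test tensor of the kind used in \cite{Ve,De}. By \eqref{concave}, the deviation of the metric from
a cone contributes only a total derivative.

\begin{lemma}\label{lem:neg}
There is $c_0>0$ such that $\lambda_1\le-c_0$ and $T/2>1$ for all small $E$.
\end{lemma}
\begin{proof}
Since $a^{-2}+b^{-2}\ge2w^{-2}$, equation \eqref{constraint} gives $12\dot w^2+3Ew^2\ge4$. So $\dot w\ge\frac12$ wherever
$3Ew^2\le1$, and $w(T/2)\to\infty$ as $E\to0$. By lemma \ref{lem:bounds}, $T/2>1$ for small $E$, and $c\le w(1)\le C$. On
$[1,T/2]$ we have $\dot w\le\dot w(1)\le w(1)\le C$, and we use the variable $\theta=\log(w/w(1))$.

Fix $\ell>0$. For $E$ small enough, the range of $\theta$ contains $[0,\ell+2]$, and $\dot w\ge\frac12$ there. Let
$\varphi(\theta)$ be the continuous function equal to $1$ on $[1,\ell+1]$, to $0$ outside $[0,\ell+2]$, and affine on the two
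remaining intervals. Take $\phi_0=0$ and $\phi_1=-\phi_2=\eta:=w^{-3/2}\varphi(\theta)$. By \eqref{q}, \eqref{ein} and
\eqref{concave},
\begin{align*}
\tfrac14q(k)&=\int_I\Big(\dot\eta^2+\Big(\frac52\upsilon^2+\frac E2-6\frac{\dot w^2}{w^2}\Big)\eta^2\Big)w^4dt\\
&\le\int_0^{\ell+2}\Big(\big(\varphi'-\tfrac32\varphi\big)^2-6\varphi^2\Big)\dot w\,d\theta-10\int_1^{T/2}\ddot w\,\varphi^2dt
\ \le\ C-\tfrac{15}8\,\ell ,
\end{align*}
where $C$ is independent of $\ell$; the last term was bounded by $10\dot w(1)$. We choose $\ell$, once and for all, so that the
right-hand side is at most $-1$. As $\frac14\|k\|^2=\int\varphi^2w^2\dot w^{-1}d\theta$ is bounded in terms of $\ell$ alone, the
lemma follows.
\end{proof}

For the gap, the idea is that a negative eigentensor is determined by its eigenvalue and one number at the singular orbit,
and that it is concentrated near this orbit.

\begin{lemma}\label{lem:gap}
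For all small $E$, we have $\lambda_2-\lambda_1\ge c$.
\end{lemma}
\begin{proof}
We may assume that $\lambda_2\le-c_0/2$. Note that $\lambda_1\ge-C$, the curvature being bounded.

\smallskip
\emph{Step 1: an initial value problem.} Let $k$ be an invariant eigentensor with eigenvalue $\lambda\in[-C,0)$. It is TT by
lemma \ref{lem:TT}, so $\phi_1=-\frac12\phi_0-\phi_2$, and $|k|$ is comparable to the norm of $\Phi:=(\phi_0,\phi_2)$. The
Euler--Lagrange equations of \eqref{q} for $\phi_0$ and $\phi_2$ are
\begin{align*}
\ddot\phi_0+L\dot\phi_0+\lambda\phi_0&=4(\alpha_1^2+\sK_{01})(\phi_0-\phi_1)+4(\alpha_2^2+\sK_{02})(\phi_0-\phi_2),\\
\ddot\phi_2+L\dot\phi_2+\lambda\phi_2&=2(\alpha_2^2+\sK_{02})(\phi_2-\phi_0)+4\sK_{12}(\phi_2-\phi_1).
\end{align*}
By lemma \ref{lem:bounds}, the only unbounded coefficient on the right is $\alpha_1^2$. We remove it with \eqref{div}:
$$
4\alpha_1^2(\phi_0-\phi_1)=-(L-2\alpha_2)\dot\phi_0+4\sK_{12}(\phi_0-\phi_2).
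$$
This leaves
\begin{equation}\label{sys}
\ddot\Phi+\operatorname{diag}(2L,L)\,\dot\Phi=Q_1\dot\Phi+(Q_0-\lambda)\Phi,\qquad|Q_0|+|Q_1|\le C,
\end{equation}
with matrices $Q_0(t)$, $Q_1(t)$ independent of $\lambda$. Since $L\ge0$ on $I$, a solution $\Psi$ of \eqref{sys} with an
additional source term $S$ satisfies
\begin{equation}\label{gron}
\tfrac d{dt}\big(|\Psi|^2+|\dot\Psi|^2\big)\le C\big(|\Psi|^2+|\dot\Psi|^2\big)+|S|^2 .
\end{equation}
At $t=0$, the isotropy group acts on the normal space as $SO(3)$. Thus $\Phi$ extends as a smooth even function, and
$\phi_0(0)=\phi_1(0)$. It follows that $\dot\Phi(0)=0$ and $\Phi(0)\in\R(2,-3)$. By \eqref{gron}, $\Phi(0)\ne0$.

\smallskip
\emph{Step 2: comparison of two eigentensors.} Let $h_1,h_2$ be orthogonal eigentensors for $\lambda_1,\lambda_2$, scaled so that
$\Phi_1(0)=\Phi_2(0)=(2,-3)$. By \eqref{gron}, $|\Phi_j|+|\dot\Phi_j|\le Ce^{Ct}$. In particular $|\Phi_1|\ge1$ on some interval
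$[0,c]$, so that $\|h_1\|\ge c$. The difference $\Phi_1-\Phi_2$ has zero initial data, and solves \eqref{sys} for $\lambda_1$ with
the source $(\lambda_2-\lambda_1)\Phi_2$. Hence $k:=h_1-h_2$ satisfies
$$
|k|\le C(\lambda_2-\lambda_1)e^{Ct},\qquad\|k\|\ge\|h_1\|\ge c,\qquad q(k)\le-\tfrac{c_0}2\|k\|^2 .
$$
On the other hand, $-q(k)\le C\int_I(1+t)^{-2}|k|^2w^4dt$ by lemma \ref{lem:bounds}. Fix $R$ with $C(1+R)^{-2}\le c_0/4$, and
absorb the part $t\ge R$ of this integral. We obtain
$$
\tfrac{c_0}4\|k\|^2\le C\int_{I\cap[0,R]}|k|^2w^4dt\le C'(\lambda_2-\lambda_1)^2,
$$
with $C'$ independent of $i$. This proves the lemma and, after undoing the scaling, theorem \ref{thm:bohm}.
\end{proof}

\section{The spectrum of the horizon}\label{sec:horizon}

We return to the Einstein constant $6$. By theorem \ref{thm:bohm}, we can take $i$ so large that
$$
\lambda_*:=\lambda_1+12<\min(0,\lambda_2).
$$
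Let $h_1$ be an invariant eigentensor of $B_1$ for $\lambda_1$, and let $Y=z|_{S^2}$, so that $\Delta Y=12Y$ and $\sigma^*Y=-Y$.
The following is the separation of variables of \cite[\S4]{De}.

\begin{lemma}\label{lem:bottom}
On $K\times\hat G_1$-invariant tensors of $B$, the only eigenvalues of $\Delta_L^B$ in $(-\infty,\lambda_*]$ are $\lambda_1$ and
$\lambda_*$. Their eigenspaces are $\R h_1$ and $\R Yh_1$.
\end{lemma}
\begin{proof}
The operator preserves the three blocks of a symmetric tensor on $B_1\times S^2$. On the mixed block it is
$\nabla^*\nabla+12>0$. On the block tangent to $S^2$ it is non-negative, because there
$\langle\mathring Rh,h\rangle=6((\tr h)^2-|h|^2)\le6|h|^2$. On the block tangent to $B_1$ it is
$\Delta_L^{B_1}+\Delta^{S^2}$. An invariant eigenbasis of this block consists of the products of the invariant eigentensors of
$B_1$ with the zonal harmonics of $S^2$, one of each degree $\ell\geq0$. The eigenvalues are $\lambda_j+6\ell(\ell+1)$, and they
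exceed $\lambda_*$ unless $j=1$ and $\ell\le1$.
\end{proof}

\section{The radial problem}\label{sec:radial}

Let $\xi$ be a TT tensor of $B$ with $\Delta_L^B\xi=\lambda\xi$, and $\psi$ a function on $\R^2$. We recall the formula for
tensor modes \cite{GH}:
\begin{equation}\label{radial}
P(r^2\psi\,\xi)=r^2(A_\lambda\psi)\,\xi,\qquad A_\lambda\psi:=\Delta_{g_{r_h}}\psi+(\lambda-12)r^{-2}\psi .
\end{equation}
To check it, let $k=r^2\xi$. By \eqref{conn}, the non-zero components of $\nabla k$ are
$\nabla_ik_{jl}=r^{-1}D_i\xi_{jl}$ and $\nabla_ik_{rj}=\nabla_ik_{jr}=-\chi\xi_{ij}$. As $\xi$ is TT,
$\nabla^*\nabla k=D^*D\xi+2\chi^2k$ and $\mathring Rk=\mathring R^B\xi+\chi^2k$, so that $Pk=(\lambda-12)\xi$. Finally, $k$ is
parallel along $\R^2$.

We shall use one Hardy inequality, with two values of the parameter.

\begin{lemma}\label{lem:hardy}
Let $m\in\R$, and let $\psi\in C^1((r_h,\infty))$ be bounded and $O(r^{-5})$ at infinity. Then
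$$
\int_{r_h}^\infty f\psi'^2r^7dr\ge\int_{r_h}^\infty\Big(m(8-m)+\frac{m(6-m)}{r^2}+m^2\mathsf x\Big)\psi^2r^7dr .
$$
\end{lemma}
\begin{proof}
Expand $\int f(\psi'+m\psi/r)^2r^7dr\ge0$ and integrate the cross term by parts, using $(r^6f)'=6r^5+8r^7$ and
$f/r^2=1+r^{-2}-\mathsf x$. The boundary term $mr^6f\psi^2$ vanishes at both ends.
\end{proof}

In the variable $\varrho$ we have $f=r_h^2F+G$, where $F=\varrho^2-\varrho^{-6}$ and $G=1-\varrho^{-6}$ satisfy $0\le G\le F$. For
a radial function $\psi(\varrho)$,
\begin{equation}\label{Arho}
r_h^2\varrho^7A_\lambda\psi=-\big(\varrho^7(r_h^2F+G)\psi'\big)'-(12-\lambda)\varrho^5\psi .
\end{equation}
We treat $12-\lambda$ as the spectral parameter. Consider, on $L^2([1,\infty),\varrho^5d\varrho)$, the forms
$$
\mathcal Q_\infty(\psi)=\int_1^\infty F\psi'^2\varrho^7d\varrho,\qquad
\mathcal Q_{r_h}(\psi)=r_h^2\mathcal Q_\infty(\psi)+\int_1^\infty G\psi'^2\varrho^7d\varrho .
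$$
The first is that of the planar black brane. Their common domain $\mathcal V$ is the completion, for $\mathcal Q_\infty$, of the
smooth compactly supported radial functions on $\R^2$. Lemma \ref{lem:hardy}, with $m=4$ and $r_h\to\infty$, gives
$\mathcal Q_\infty(\psi)\ge16\int\psi^2\varrho^7d\varrho$. Together with Rellich's theorem on discs of $\R^2$, this shows that
$\mathcal V$ embeds compactly in $L^2(\varrho^5d\varrho)$.

The two forms therefore have discrete positive spectra, which we denote by $\kappa_j^\infty$ and $\kappa_j(r_h)$, $j\ge1$. The
eigenfunctions are smooth on $\R^2$, by elliptic regularity. The eigenvalues are simple, since the weighted Wronskian of two
such solutions is constant and vanishes at $\varrho=1$, where $F=G=0$. By \eqref{Arho}, $A_\lambda$ has a non-zero kernel in
$\mathcal V$ exactly when $12-\lambda$ is one of the $\kappa_j(r_h)$.

\begin{proposition}\label{prop:radius}
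For $i$ large, there is a unique $r_->0$ with $\kappa_1(r_-)=12-\lambda_*$. Moreover $r_-\ge4$ and
$\kappa_2(r_-)>\kappa_1(r_-)+12$.
\end{proposition}
\begin{proof}
The function $\kappa_1(r_h)$ is an infimum of affine functions of $r_h^2$ with slopes at least $\kappa_1^\infty>0$. It is thus
continuous, strictly increasing and unbounded. Since $12-\lambda_*=-\lambda_1\to\infty$, the radius $r_-$ exists for large $i$, is
unique, and tends to infinity with $i$. As $0\le G\le F$, the min-max principle gives
$r_h^2\kappa_j^\infty\le\kappa_j(r_h)\le(r_h^2+1)\kappa_j^\infty$. Hence
$\kappa_2(r_-)-\kappa_1(r_-)\ge r_-^2(\kappa_2^\infty-\kappa_1^\infty)-\kappa_1^\infty\to\infty$.
\end{proof}

The operator $A_{\lambda_*}$ has negative spectrum precisely for $r_h<r_-$, so $r_-$ is the radius of \cite{De}. We fix a large
$i$, let $\psi_0$ be an eigenfunction for $\kappa_1(r_-)$, and put
$$
k_0:=\varrho^2\psi_0(\varrho)\,Yh_1 .
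$$
This tensor is $H$-invariant and $\sigma$-odd. It lies in $L^2$, and $P_{r_-}k_0=0$ by \eqref{radial}.

\section{Vector and scalar perturbations}\label{sec:scalar}

We prove theorem \ref{thm:scalar}; here $B$ is any compact $7$-manifold with $\Ric_B=6g_B$. For a symmetric tensor $k$ on $M$,
let $r^2s$ be its block tangent to $B$. Thus $s$ is a tensor on $B$ depending on a point of $\R^2$, and in orthonormal frames
$s_{ij}=k_{ij}$. Norms of $s$ and of its derivatives are taken for $g_B$.

The curvature of $B$ may be very large. The next inequality confines it to a term which involves only $s$, and which lemma
\ref{lem:TT} controls.

\begin{lemma}\label{lem:point}
If $k$ is trace-free, then at every point with $r>r_h$,
\begin{align*}
|\nabla k|^2-2\langle\mathring Rk,k\rangle\ge{}&|\nabla_{e_r}k|^2-(2+54\mathsf x+2r^{-2})|k|^2\\
&+r^{-2}\big(|Ds|^2-2\langle\mathring R^Bs,s\rangle-\tfrac14|\delta s|^2\big).
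\end{align*}
\end{lemma}
\begin{proof}
Let $p$ be the $2\times2$ block of $k$ tangent to $\R^2$, and $\omega=(k_{\tau j},k_{rj})$ its mixed block. Then
$|k|^2=|p|^2+2|\omega|^2+|s|^2$, and we put $\mathsf t=\tr p=-\tr s$. Since $R_0$ is diagonal,
$\langle\mathring R_0k,k\rangle=\sum_{\mu\ne\nu}\sK_{\mu\nu}(k_{\mu\mu}k_{\nu\nu}-k_{\mu\nu}^2)$, and \eqref{curv} gives
$$
\langle\mathring R_0k,k\rangle=|k|^2+\mathsf x\big(28\mathsf t^2-21|p|^2+6|\omega|^2-|s|^2\big)+r^{-2}\big(|s|^2-\mathsf t^2\big).
$$
Now $\mathsf t^2\le2|p|^2$ and $\mathsf t^2\le7|s|^2$, so $28\mathsf t^2\le48|p|^2+28|s|^2$. Therefore
$$
\langle\mathring Rk,k\rangle\le(1+27\mathsf x+r^{-2})|k|^2+r^{-2}\langle\mathring R^Bs,s\rangle .
$$
In $|\nabla k|^2$ we keep only $|\nabla_{e_r}k|^2$ and the components with three indices on $B$. By \eqref{conn}, the latter are
$\nabla_ik_{jl}=r^{-1}D_is_{jl}+\delta_{ij}y_l+\delta_{il}y_j$, where $y_j=\chi k_{rj}$. Their squares add up to
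$$
r^{-2}|Ds|^2-4r^{-1}\langle\delta s,y\rangle+16|y|^2\ \ge\ r^{-2}\big(|Ds|^2-\tfrac14|\delta s|^2\big).\qedhere
$$
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:scalar}]
Let $k\in L^2$ satisfy $Pk=0$. Choose an orthonormal eigenbasis $\xi_1,\dots,\xi_J$ of the sum of the negative eigenspaces of
$\Delta_L^B$; these tensors are TT by lemma \ref{lem:TT}. Put $\psi_j=\int_B\langle s,\xi_j\rangle$, a smooth function on $\R^2$.
Pairing $Pk=0$ with $r^2\varphi\,\xi_j$, $\varphi\in C_c^\infty(\R^2)$, and using \eqref{radial}, we find $A_\lambda\psi_j=0$, where
$\lambda$ is the eigenvalue of $\xi_j$. So each $r^2\psi_j\xi_j$ is in the $L^2$ kernel. After subtracting these tensors, we may
assume that $s$ is orthogonal to all the $\xi_j$ at every point of $\R^2$, and we have to show that $k=0$.

By \ref{Lee}, $k\in C^{2,\alpha}_5$, which justifies the integrations by parts below. By \eqref{comm}, $(\Delta+16)\tr k=0$, so $k$
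is trace-free. On each copy of $B$, lemma \ref{lem:TT} gives
$$
\int_B|Ds|^2-2\langle\mathring R^Bs,s\rangle-\tfrac14|\delta s|^2
=\langle\Delta_L^Bs,s\rangle-\tfrac14\|\delta s\|^2-12\|s\|^2\ge-12\|s\|^2 .
$$
We integrate lemma \ref{lem:point} against the volume form $r^7dr\,d\tau\,dv_B$. Since the frame is parallel along $e_r$, we can
apply lemma \ref{lem:hardy}, with $m=\frac{15}2$, to each component of $k$ on each radial ray. This yields
\begin{align*}
0=\langle Pk,k\rangle&\ge\int_M|\nabla_{e_r}k|^2-\big(2+54\mathsf x+14r^{-2}\big)|k|^2\\
&\ge\int_M\Big(\frac{15}4-\frac{45}{4r^2}+\frac{225}4\mathsf x-2-54\mathsf x-\frac{14}{r^2}\Big)|k|^2\\
&=\frac14\int_M\Big(7-\frac{101}{r^2}+9\mathsf x\Big)|k|^2 .
\end{align*}
The last bracket is positive for $r\ge4$. Hence $k=0$.
\end{proof}

\section{The kernel at the bifurcation radius}\label{sec:kernel}

Let $\mathcal X\subset C^{2,\alpha}_5$ and $\mathcal Y\subset C^{0,\alpha}_5$ be the subspaces of $H$-invariant symmetric $2$-tensors.
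They are contained in $L^2$, and we use the scalar product of $g_{r_-}$. We now verify the hypotheses of \ref{CR}.

\begin{proposition}\label{prop:kernel}
The operator $P_{r_-}:\mathcal X\to\mathcal Y$ has kernel $\R k_0$ and range $\mathcal Y\cap k_0^\perp$. Moreover
$\frac d{dr_h}\langle P_{r_h}k_0,k_0\rangle\ne0$ at $r_h=r_-$.
\end{proposition}
\begin{proof}
By \ref{Lee}, $k_0\in\mathcal X$. Let $k\in\mathcal X$ be in the kernel. By theorem \ref{thm:scalar} and the invariance of $k$, it is
a sum of kernel elements $r^2\psi\xi$, where $\psi\in\mathcal V$ and $\xi$ is a $K\times\hat G_1$-invariant eigentensor of $B$. For
a non-zero term, the eigenvalue $\lambda$ of $\xi$ satisfies $12-\lambda=\kappa_j(r_-)$ for some $j$. This forces
$\lambda\le\lambda_*$, so $\lambda\in\{\lambda_1,\lambda_*\}$ by lemma \ref{lem:bottom}. But $12-\lambda_1=\kappa_1(r_-)+12$ lies strictly
between $\kappa_1(r_-)$ and $\kappa_2(r_-)$, by proposition \ref{prop:radius}. Hence $\lambda=\lambda_*$, $\xi\in\R Yh_1$ and
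$\psi\in\R\psi_0$.

Being symmetric and of index $0$, the operator $P_{r_-}:C^{2,\alpha}_5\to C^{0,\alpha}_5$ has for range the orthogonal of its
kernel. Averaging over $H$ gives the statement on the range in $\mathcal Y$.

Finally, we apply \eqref{Arho} to $\psi_0$ at the radii $r_h$ and $r_-$, and subtract. With \eqref{radial}, this gives
$$
P_{r_h}k_0=-\Big(1-\frac{r_-^2}{r_h^2}\Big)\varrho^{-5}(\varrho^7F\psi_0')'\,Yh_1 .
$$
So $\langle P_{r_h}k_0,k_0\rangle$ is a fixed positive multiple of $(1-r_-^2/r_h^2)\,\mathcal Q_\infty(\psi_0)$, and
$\mathcal Q_\infty(\psi_0)>0$.
\end{proof}

\section{Bifurcation and non-extension}\label{sec:bif}

\begin{proof}[Proof of theorem \ref{thm:main}]
\emph{Step 1: the branch.} We use the Einstein operator in Bianchi gauge \cite[Ch.~I]{Bi},
$$
\mathcal E(r_h,k)=\Ric(g_{r_h}+k)+8(g_{r_h}+k)+\delta^*_{g_{r_h}+k}\,\beta_{g_{r_h}}k .
$$
It is a smooth function of the $2$-jets of $g_{r_h}$ and $k$, it vanishes for $k=0$, and it commutes with $H$. It thus defines a
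smooth map from a neighbourhood of $(r_-,0)\in\R\times\mathcal X$ to $\mathcal Y$, and $D_k\mathcal E(r_h,0)=\frac12P_{r_h}$. By
proposition \ref{prop:kernel} and \ref{CR}, it has a continuous curve of zeros $(r(v),k(v))$, with $r(0)=r_-$ and
$k(v)=vk_0+o(v)$. Put
$$
g_v:=g_{r(v)}+k(v).
$$
These metrics are $H$-invariant, and they tend to $g_{r_-}$ in $C^{2,\alpha}_0$. For small $v\neq0$ we have
$\sigma^*g_v-g_v=-2vk_0+o(v)\ne0$. This proves (ii).

\smallskip
\emph{Step 2: the Einstein equation and regularity.} For small $v$ the equation $\mathcal E=0$ is elliptic, so $g_v$ is smooth on
$M$. Let $\omega=\beta_{g_{r(v)}}k(v)$. Applying $\beta_{g_v}$ to the equation, and using the Bianchi identity and
$2\beta\delta^*=\nabla^*\nabla-\Ric$, we get $(\nabla^*\nabla-\Ric)_{g_v}\omega=0$. Since $\Ric(g_v)<0$ and $|\omega|\to0$ at
infinity, the maximum principle gives $\omega=0$. Thus
\begin{equation}\label{gauge}
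\Ric(g_v)=-8g_v,\qquad\beta_{g_{r(v)}}g_v=0 .
\end{equation}
As $k(v)\in C^{2,\alpha}_5$, the tensor $u^2k(v)$ is $C^2$ on $\overline M$ and vanishes on $\partial M$. So $g_v$ has a $C^2$
compactification, with the same conformal infinity as $g_{r(v)}$. The latter metric is smoothly conformally compact, and by
\ref{CDLS} so is $g_v$. This proves (i).

\smallskip
\emph{Step 3: non-extension.} Consider the operators
$$
\mathcal B_v:C^{2,\alpha}_{-1/2}\to C^{0,\alpha}_{-1/2},\qquad\mathcal B_vZ=\beta_{g_{r(v)}}(\mathcal L_Zg_v),
$$
from vector fields to $1$-forms. As $v\to0$, their coefficients converge in $C^{0,\alpha}_0$ to those of
$\mathcal B_0Z=(\nabla^*\nabla+8)Z^\flat$, which is an isomorphism by \ref{Lee}. Hence $\mathcal B_v$ is uniformly elliptic and
injective for small $v$. We fix such a $v\ne0$.

Let $X_0$ be a Killing field of $S^2$, viewed as a vector field on $\overline M$. It preserves $g_{r(v)}$, so $\mathcal L_{X_0}$
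commutes with $\beta_{g_{r(v)}}$, and \eqref{gauge} gives $\mathcal B_vX_0=0$. Suppose that $X$ is a Killing field of $g_v$ which
extends $X_0|_{\partial M}$. Then $\mathcal B_vX=0$ too. The field $X$ is smooth up to $\partial M$ in the coordinates of \ref{CDLS},
hence of class $C^{0,1/2}$ in the original ones. So $Z=X-X_0$, which vanishes on $\partial M$, satisfies
$|Z|_{g_v}=O(u^{-1/2})$. Interior Schauder estimates for $\mathcal B_vZ=0$ give $Z\in C^{2,\alpha}_{-1/2}$, and therefore $Z=0$.

Thus $X_0$ itself is a Killing field of $g_v$. If it were not in the Lie algebra of $K$, its flow and $K$ would generate
$SO(3)$, and $\sigma$ would preserve $g_v$, contrary to (ii). This proves (iii).
\end{proof}

\section{Remarks}\label{sec:remarks}

\begin{remark}[Non-degeneracy]
Theorem \ref{thm:scalar} assumes no symmetry of the perturbation. It shows that $g_{r_h}$ is non-degenerate for all $r_h\ge4$
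whenever $\Delta_L^B\ge0$, for example for the round $S^7$. Other non-degeneracy results for such metrics are in \cite{CDK,Kl}.
\end{remark}

\begin{remark}[The auxiliary theorems of \cite{De}]
Theorems 1.2 and 1.3 of \cite{De} contain information which theorem \ref{thm:main} does not need, and which we have not
reproved: the simplicity of the higher invariant eigenvalues of $g_i$, the exact limits of $\epsilon_i^2\lambda_1$ and
$\epsilon_i^2\lambda_2$, and a statement on the solutions of the master equation itself.
\end{remark}

\end{document}
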